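\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diff}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

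\begin{document}

\title[Optimal level accuracy for locally stationary processes]{Distribution free inference with optimal level accuracy for the trend of locally stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a time series $X_{i,n}=\mu(i/n)+\eps_{i,n}$ with a smooth trend and dependent, non-stationary errors, we ask how accurately a test for a relevant deviation of $\mu$ from a benchmark can keep its level. The pivotal tests proposed for this problem come with first order theory only. We construct a self-normalized statistic whose distribution function differs from a Student distribution function by at most $C/n$. The result holds for the squared $L^2$-distance from the benchmark and, more generally, for smooth integral functionals of a multivariate trend with non-vanishing gradient. The errors need only four moments, they may be lattice valued, and their distribution may have breaks. The procedure uses no estimate of a long-run variance or of skewness, and no resampling. Its asymptotic variance can be made arbitrarily close to that of the plug-in estimator. We also prove that no confidence bound with root-$n$ precision has a worst case coverage error of smaller order than $1/n$, even for the mean of independent, identically distributed data.
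\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Many time series in climatology, economics and engineering have a mean that changes gradually, while their variance and serial dependence change as well. Such data are described by the location model
\begin{equation}\label{model}
X_{i,n}=\mu(i/n)+\eps_{i,n},\qquad i=1,\dots,n,
\end{equation}
with a smooth function $\mu$ and non-stationary errors. As $\mu$ is rarely exactly constant, one wants to know whether it stays close to a benchmark $g(\mu)$, for example its average over a reference period. For a measure $\tau$ and a threshold $\Delta>0$, \cite{HD} study the hypotheses
\begin{equation}\label{hyp}
H_0:\ d_0=\Big(\int_0^1\big(\mu(t)-g(\mu)\big)^2\tau(\mathrm dt)\Big)^{1/2}\le\Delta
\qquad\text{vs.}\qquad H_1:\ d_0>\Delta .
\end{equation}
They find that estimating the local long-run variance gives an unstable test, and they develop a self-normalization that is asymptotically pivotal under local stationarity.

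The purpose of self-normalization is an accurate level, and a limit theorem does not show whether this purpose is achieved. For the mean of a stationary Gaussian series the error in the rejection probability is known to be of order $1/n$. For non-stationary series the evidence points the other way. \cite{Cas} shows that the usual self-normalized (fixed-$b$) statistics are not pivotal, and he obtains an error of larger order than $n^{-1/2}$ when their nuisance parameters are estimated. No rate is given for the test of \cite{HD}, whose simulated level reaches $9.9\%$ at nominal level $5\%$ for autoregressive errors and $n=1000$.

In this paper we determine the best possible accuracy. For $\theta=d_0^2$, and for a large class of other smooth functionals of $\mu$, we construct an estimator $\hat\theta_n$ and a self-normalizer $\hat V_n$ such that
\begin{equation}\label{introbound}
\sup_{q\in\R}\big|\pr(\hat\theta_n-\theta\le q\hat V_n)-F_K(q)\big|\le C/n ,
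\end{equation}
where $F_K$ is the Student distribution function with a prescribed number $K$ of degrees of freedom. The bound is uniform over a class of piecewise locally stationary errors with four moments, and it needs no Cram\'er condition. It covers one-sided problems such as \eqref{hyp}, for which the ordinary $t$-test has an error of order $n^{-1/2}$ already for skewed independent data. We also prove a matching lower bound. Thus $1/n$ is the minimax order of the coverage error. It is the same as for the mean of an i.i.d.\ sample, in spite of dependence, non-stationarity and an unknown trend.

The idea is to remove nuisance parameters by the choice of weights instead of estimating them. We form tapered local averages with weights whose cubes integrate to zero, which cancels the skewness. Changing the signs of these weights gives copies of the noise with the same variance, however that variance develops in time. Section~\ref{sec2} contains the assumptions, Section~\ref{sec3} the construction and the bound \eqref{introbound}, and Section~\ref{sec4} the lower bound. All proofs are in Appendix~\ref{secA}.

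\subsection{Related literature}
Relevant deviations of a gradually changing mean have been measured by a mass excess \citep{DW}, by the supremum norm \citep{BDH} and by the $L^2$-norm \citep{HD}. Self-normalized change point tests under non-stationarity are due to \cite{Hei} and \cite{HM}. The last two papers treat the classical hypothesis and prove that the level is asymptotically at most $\alpha$, without a rate.

For stationary series, self-normalization is developed in \cite{KV} and \cite{Shao}, among others. In the Gaussian location model \cite{Jan} bounds the level error by $\Oc(n^{-1}\log n)$, and \cite{SPJ} and \cite{ZS} obtain $\Oc(n^{-1})$. For non-Gaussian stationary series, \cite{GV} give a slower rate, and \cite{Jir25} proves the rate $n^{-1/2}$ for studentized sums. The closest higher order result under non-stationarity is that of \cite{Cas}. We know of no earlier bound of order $1/n$ for a feasible pivot in model \eqref{model}.

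Several ingredients of our construction have been used elsewhere. Orthogonal sign patterns are the balanced half samples of \cite{McC}, Student statistics with few degrees of freedom are advocated by \cite{IM}, and tapered blocks by \cite{PP}. \cite{KS} discovered that suitably weighted sums of independent variables with four moments satisfy a Berry--Esseen bound of order $1/n$. Here the weights must also estimate a nonlinear functional, almost efficiently and with unknown variance. Linearization at a pilot estimator goes back at least to \cite{BR88} and is used for non-stationary series by \cite{Mies}. The conditioning in our bound for characteristic functions follows \cite{GH} and \cite{Jir16}, and the lower bound uses rare outliers as in \cite{BS}.

\section{The testing problem and mathematical preliminaries}\label{sec2}

We write $|\cdot|$ for the Euclidean norm of vectors, matrices and tensors, $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2([0,1])$, and $\|X\|_{r,\Omega}=(\ex|X|^r)^{1/r}$. The observations in \eqref{model} take values in $\R^p$, with $p$ fixed. We also fix constants $C_0\ge1$ and $\gamma\in(0,1)$.

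\subsection{Relevant deviations and other functionals of the trend}
We consider parameters of the form
\begin{equation}\label{theta}
\theta(\mu)=\int_0^1\psi\big(t,\mu(t),g(\mu)\big)\diff t,\qquad g(\mu)=\int_0^1\omega(t)\mu(t)\diff t ,
\end{equation}
where $\psi$ and $\omega$ are known.

\begin{assumption}\label{asspsi}
The function $\omega:[0,1]\to\R^{p'\times p}$ is bounded and measurable. The measurable function $\psi(t,y,u)$ on $[0,1]\times\R^p\times\R^{p'}$ is six times continuously differentiable in $(y,u)$. It is bounded on bounded sets, and so are these derivatives.
\end{assumption}

\begin{assumption}\label{assmu}
The function $\mu$ is twice differentiable. The functions $\mu,\mu',\mu''$ and the Lipschitz constant of $\mu''$ are bounded by $C_0$.
\end{assumption}

The gradient of $\theta$ in $L^2$ is
\[
\dot\theta_\mu(t)=\nabla_y\psi\big(t,\mu(t),g(\mu)\big)+\omega(t)^\top\int_0^1\nabla_u\psi\big(s,\mu(s),g(\mu)\big)\diff s .
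\]
If $p=p'=1$ and $\tau$ has a bounded density $f_\tau$, then $\psi=f_\tau(t)(y-u)^2$ gives $\theta=d_0^2$. With $d=\mu-g(\mu)$ we have
\begin{equation}\label{grad}
\dot\theta_\mu=2\Big(f_\tau d-\omega\int d\diff\tau\Big),\qquad \langle\dot\theta_\mu,\mu\rangle=2d_0^2 .
\end{equation}
Hence the gradient is bounded away from zero if $d_0$ is. For a known constant benchmark, subtract the constant from the data and take $\omega=0$.

The class \eqref{theta} also contains weighted averages of $\mu$ and smooth functions of such averages. If the coordinates of $X_{i,n}$ are products of observed variables, it contains integrated variances, correlations and regression coefficients, with $\psi$ modified outside a neighbourhood of the parameter range where necessary.

\subsection{Locally stationary processes}
We use the framework of \cite{ZW}, with breaks as in \cite{Zhou}. Let $(\eta_i)_{i\in\Z}$ be i.i.d., let $\Fc_i=(\dots,\eta_{i-1},\eta_i)$, and let $\Fc_i^*$ arise from $\Fc_i$ by replacing $\eta_0$ with an independent copy. We assume that $\eps_{i,n}=G(i/n,\Fc_i)$, where $G_i(t)=G(t,\Fc_i)$ is centred for each $t$. The local long-run cumulants of orders two and three are
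\[
\Sigma(t)=\sum_{i\in\Z}\ex\big[G_0(t)G_i(t)^\top\big],\qquad
\Lambda(t)=\sum_{i,l\in\Z}\ex\big[G_0(t)\otimes G_i(t)\otimes G_l(t)\big].
\]

\begin{assumption}\label{assG}~
\begin{enumerate}
\item For all $t$ and $i\ge0$, $\|G_0(t)\|_{4,\Omega}\le C_0$ and $\|G(t,\Fc_i)-G(t,\Fc_i^*)\|_{4,\Omega}\le C_0\gamma^i$.
\item The eigenvalues of $\Sigma(t)$ are at least $1/C_0$.
\item The unit interval is the union of at most $C_0$ intervals, on each of which $\Sigma$, $\Lambda$ and $G_0$ are Lipschitz continuous with constant $C_0$. For $G_0$ this refers to the norm $\|\cdot\|_{4,\Omega}$.
\end{enumerate}
\end{assumption}

The break points are unknown. In comparison with \cite{HD}, we use the same smoothness of $\mu$, four moments instead of eight, and we allow breaks. The only additional condition on the errors is the one on $\Lambda$. It holds, for example, if $G(t,\Fc_i)=\sigma(t)H(\Fc_i)$ with a piecewise Lipschitz function $\sigma$.

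Let $\Mc$ be the class of all models satisfying Assumptions \ref{assmu} and \ref{assG}. For $\kappa>0$, let $\Mc_\kappa$ be the subclass with $\|\dot\theta_\mu\|_2\ge\kappa$.

\subsection{Testing for relevant differences: the problem of accuracy}
Four effects usually prevent a bound like \eqref{introbound}. First, the numerator and the normalizer must have the same variance up to $\Oc(1/n)$. Cutting a dependent series into blocks of length $b$ changes variances by a relative amount of order $1/b$, and \cite{HD} require $b=o(n^{1/3})$. Second, the skewness of the errors contributes a term of order $n^{-1/2}$. Third, sums of lattice variables have atoms of this size. Fourth, the curvature of $\theta$ creates bias, skewness and additional variance, even for Gaussian errors. The next section removes all four.

\section{A pivotal test statistic}\label{sec3}

\subsection{Self-normalization}
We call real functions $w_0,\dots,w_K\in C^3(\R)$ with compact support in $(0,1)$ a \emph{balanced system} if the following conditions hold.
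\begin{itemize}
\item[(W1)] $w_k=s_kw_0$, where $s_k$ takes the values $\pm1$ and is locally constant on the support of $w_0$.
\item[(W2)] $\langle w_k,w_l\rangle=0$ for $k\ne l$.
\item[(W3)] For polynomials $f$ of degree at most two, $\langle w_0,f\rangle=\int_0^1f$ and $\langle w_k,f\rangle=0$ for $k\ge1$.
\item[(W4)] $\int_0^1w_0^3=0$.
\end{itemize}
Condition (W3) implies $\|w_0\|_2\ge1$, and (W4) forces $w_0$ to take negative values. Nevertheless the loss can be made small.

\begin{lemma}\label{lemw}
For every $K\ge1$ and $\epsilon>0$ there are balanced systems $(w_0,\dots,w_K)$ and $(\tilde w_0,\tilde w_1,\tilde w_2)$ such that $w_0$ and $\tilde w_0$ have disjoint supports and $\|w_0\|_2^2\le1+\epsilon$.
\end{lemma}

Fix two balanced systems with disjoint supports and a constant $c_0>0$. Put $N=\max(3,\lfloor c_0\sqrt n\rfloor)$ and divide the unit interval into the cells $I_j=((j-1)/N,j/N]$. Define the local averages
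\[
Y_{k,j}=\frac Nn\sum_{i=1}^nw_k\Big(\frac{Ni}n-j+1\Big)X_{i,n},\qquad
P_{k,j}=\frac Nn\sum_{i=1}^n\tilde w_k\Big(\frac{Ni}n-j+1\Big)X_{i,n},
\]
and the vectors $Y_k=(Y_{k,j})_{j\le N}$ and $P_k=(P_{k,j})_{j\le N}$. Both $Y_0$ and the pilot $P_0$ estimate the vector $\bar\mu$ of cell averages $\bar\mu_j=N\int_{I_j}\mu$. For $k\ge1$, the vectors $Y_k$ and $P_k$ are essentially pure noise.

For $y\in(\R^p)^N$, define the function $\Rc y$ on $I_j$ as the quadratic polynomial whose averages over $I_{j-1},I_j,I_{j+1}$ are $y_{j-1},y_j,y_{j+1}$. For $j=1$ and $j=N$ use the first and the last three cells. Put $\theta_N(y)=\theta(\Rc y)$ and denote its derivatives by $D^r\theta_N$. Our estimator and self-normalizer are
\begin{align}
\hat\theta_n&=\tfrac12\big\{\theta_N(P_0+P_1)+\theta_N(P_0-P_1)\big\}+D\theta_N(P_0)[Y_0-P_0],\label{est}\\
Z_k&=D\theta_N(P_0)[Y_k]+D^2\theta_N(P_0)[P_1,P_2],\qquad
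\hat V_n=\Big(\frac1K\sum_{k=1}^KZ_k^2\Big)^{1/2}.\label{norm}
\end{align}
The perturbation $\pm P_1$ in \eqref{est} removes the bias of the linearization. The last term of $Z_k$ reproduces the variance of the linearization error. For $\theta=d_0^2$ we have $\theta_N(y)=B(y,y)$ with a symmetric bilinear form $B$, and the definitions become
\[
\hat\theta_n=2B(P_0,Y_0)-B(P_0,P_0)+B(P_1,P_1),\qquad Z_k=2B(P_0,Y_k)+2B(P_1,P_2).
\]

\begin{theorem}\label{main}
Let Assumption \ref{asspsi} hold and let $\kappa>0$. There is a constant $C$ such that, for all $n$ and all models in $\Mc_\kappa$,
\[
\sup_{q\in\R}\Big|\pr\big(\hat\theta_n-\theta(\mu)\le q\hat V_n\big)-F_K(q)\Big|\le\frac Cn .
\]
Moreover, for every model in $\Mc_\kappa$,
\begin{equation}\label{clt}
\sqrt n\big(\hat\theta_n-\theta(\mu),Z_1,\dots,Z_K\big)\rightsquigarrow
\Nc\Big(0,\ \|w_0\|_2^2\int_0^1\dot\theta_\mu^\top\Sigma\,\dot\theta_\mu\diff t\cdot I_{K+1}\Big).
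\end{equation}
\end{theorem}

The integral in \eqref{clt} is the asymptotic variance of an undersmoothed plug-in estimator. By Lemma \ref{lemw}, the factor in front of it can be arbitrarily close to one.

Let $t_{K,1-\alpha}=F_K^{-1}(1-\alpha)$. We reject the null hypothesis in \eqref{hyp} if
\begin{equation}\label{test}
\hat\theta_n>\Delta^2+t_{K,1-\alpha}\hat V_n .
\end{equation}

\begin{corollary}\label{cor}
Let $\theta=d_0^2$, $\Delta>0$ and $\alpha\in(0,1)$. There is a constant $C$ such that, for all models in $\Mc$, the rejection probability $\pi_n$ of the test \eqref{test} satisfies
\[
\begin{cases}
\pi_n\le\alpha+C/n,&\text{if }d_0<\Delta,\\
|\pi_n-\alpha|\le C/n,&\text{if }d_0=\Delta,\\
\pi_n\ge1-C/\{n(d_0^2-\Delta^2)^2\},&\text{if }d_0>\Delta.
\end{cases}
\]
\end{corollary}

\begin{remark}
The constants depend only on $C_0,\gamma,\psi,\omega,c_0$, the weights, and $\kappa$ or $(\Delta,\alpha)$. We have not optimized them. They can be large when $K$ is large or $\|w_0\|_2$ is close to one, and we make no claim about performance in small samples. The threshold $\Delta=0$, at which the gradient vanishes, and the pointwise benchmark $g(\mu)=\mu(t_0)$ are not covered.
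\end{remark}

\section{Optimality of the rate}\label{sec4}

By Theorem \ref{main}, $\hat\theta_n-t_{K,1-\alpha}\hat V_n$ is a lower confidence bound for $\theta(\mu)$ with coverage error $\Oc(1/n)$, and it lies within $\Oc_\pr(n^{-1/2})$ of $\theta(\mu)$. A comparison with other bounds needs some such requirement of precision, since a random choice between $-\infty$ and $\infty$ has exact coverage. We impose it at a single model.

\begin{theorem}\label{lower}
Let Assumption \ref{asspsi} hold. Let $\mu^*$ have a Lipschitz continuous second derivative and $\|\dot\theta_{\mu^*}\|_2>\kappa$, and let $\pr^*$ be the model with trend $\mu^*$ and i.i.d.\ standard normal errors. Suppose that $C_0$ is sufficiently large, depending on $\mu^*$ and $\theta$. For every $b>0$ there is $c>0$ with the following property for all large $n$. Every possibly randomized statistic $L_n$ with
\[
\pr^*\big(|L_n-\theta(\mu^*)|\le b/\sqrt n\big)\ge1/2
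\]
satisfies
\[
\sup_{\Mc_\kappa}\big|\pr\big(L_n\le\theta(\mu)\big)-(1-\alpha)\big|\ge\frac cn .
\]
For $p=1$, $\theta(\mu)=\int_0^1\mu$ and constant $\mu^*$, this remains true if the supremum is restricted to constant trends and i.i.d.\ errors.
\end{theorem}

Theorems \ref{main} and \ref{lower} show that the minimax coverage error of confidence bounds with root-$n$ precision is of exact order $1/n$.

\appendix

\section{Proofs of main results}\label{secA}

Throughout, $n$ is large, $c$ and $C$ are positive constants, and all bounds are uniform over the class of models under consideration. Recall that $n\asymp N^2$. We drop the index $n$ from the errors and write $\delta_{kl}$ for the Kronecker symbol.

\subsection{The local averages}
Call $j$ \emph{regular} if the closure of $I_j$ lies in one of the intervals of Assumption \ref{assG}(3). All but $\Oc(1)$ indices are regular.

\begin{lemma}\label{cells}
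There are $2N$ independent centred random elements $\mathbf U_j=(U_{0,j},\dots,U_{K,j})$ and $\mathbf e_j=(e_{0,j},e_{1,j},e_{2,j})$, $j\le N$, of norm at most $4$, with the following properties.
\begin{enumerate}
\item[(a)] Outside an event of probability $\Oc(N^{-2})$,
\[
\max_{k,j}|Y_{k,j}-\delta_{k0}\bar\mu_j-U_{k,j}|=\Oc(N^{-3}).
\]
\item[(b)] For fixed $r\ge2$, the cumulants of order $r$ of $\mathbf U_j$ are $\Oc(N^{-\min(r-1,3)})$. In particular, $\ex|\mathbf U_j|^{2r}=\Oc(N^{-r})$ for $r=1,2,3$.
\item[(c)] For regular $j$, $\var(U_{0,j})=\frac Nn\|w_0\|_2^2\Sigma(j/N)+\Oc(N^{-2})$. For $0\le k,l\le K$ with $k\ne l$,
\begin{gather*}
\sum_j|\var(U_{k,j})-\var(U_{0,j})|=\Oc(N^{-2}),\qquad
\sum_j|\cov(U_{k,j},U_{l,j})|=\Oc(N^{-1}),\\
\sum_j|\cum(U_{0,j},U_{k,j},U_{k,j})|=\Oc(N^{-2}).
\end{gather*}
\item[(d)] If $j$ is regular, $b\in\R^p$ is a unit vector and $z\in\R^{K+1}$ satisfies $N^{1/10}\le|z|\le N^{5/2}$, then
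\[
\Big|\ex\exp\Big(\ii\sum_kz_kb^\top U_{k,j}\Big)\Big|\le1-N^{-9/10}.
\]
\end{enumerate}
Statements (a)--(c) also hold with $P,e,\tilde w$ in place of $Y,U,w$.
\end{lemma}

\begin{proof}
\emph{Step 1: Finite dependence.}
Put $m=\lceil\log^2n\rceil$ and $\tilde\eps_i=\ex[\eps_i\mid\eta_{i-m},\dots,\eta_i]$. By Assumption \ref{assG}(1), $\|\eps_i-\tilde\eps_i\|_{4,\Omega}\le C\gamma^m$, which is smaller than every power of $1/n$. Fix $j$, write $x_i=Ni/n-j+1$, and put
\[
\xi_k=\frac Nn\sum_iw_k(x_i)\tilde\eps_i,\qquad \xi=(\xi_0,\dots,\xi_K).
\]
The $2N$ vectors obtained in this way from all cells and both systems are independent, because their index sets are at distance at least $cN>m$.

The function $x\mapsto w_k(x)\mu((j-1+x)/N)$ has compact support and a Lipschitz second derivative. By the Euler--Maclaurin formula, $\ex Y_{k,j}$ equals its integral up to $\Oc(N^{-3})$. A Taylor expansion and (W3) give
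\begin{equation}\label{mean}
\ex Y_{k,j}=\delta_{k0}\bar\mu_j+\Oc(N^{-3}).
\end{equation}

\emph{Step 2: Truncation.}
Clip each coordinate of $\tilde\eps_i$ at $\pm N^{1/2}$, centre the result and call it $\eps_i'$. Put $\eps_i''=\tilde\eps_i-\eps_i'$, so that $\ex|\eps_i''|^2\le C/N$. Let $\xi=\xi'+\xi''$ be the corresponding decomposition. By Jensen's inequality and the Lipschitz property of clipping, $\tilde\eps_i$, $\eps_i'$ and $\eps_i''$ inherit Assumption \ref{assG}(1), up to a constant.

Consider a joint cumulant of $r$ coordinates of the variables $\eps_i',\eps_i''$, whose time indices have diameter $h$. It vanishes if $h>rm$. For $r\le4$ its modulus is at most
\begin{equation}\label{decay}
C\gamma^{h/3}.
\end{equation}
Indeed, take the largest gap between the indices. In the variables after the gap, replace all innovations up to the start of the gap by independent copies. This changes them by $\Oc(\gamma^{h/3})$ in $L^4$ and makes the cumulant zero. If $r\ge5$ and at most three factors are of type $\eps''$, the cumulant is $\Oc(N^{(r-4)/2})$, as we can bound $r-4$ factors by $2N^{1/2}$ and apply H\"older's inequality to the other four.

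The sums $\xi',\xi''$ have $\Oc(N)$ terms with coefficients $\Oc(1/N)$. Hence their joint cumulants of order $r\le4$ are $\Oc(N^{1-r})$. Those of order $r\ge5$ with at most three factors from $\xi''$ are $\Oc(m^rN^{-1-r/2})=\Oc(N^{-3})$. Also $\ex|\xi''|^2=\Oc(mN^{-2})$. Expressing moments through cumulants, we obtain
\[
\ex|\xi''|^4=\Oc(N^{-3}),\qquad \ex|\xi'|^r=\Oc(N^{-3})\quad\text{for every even }r\ge6 .
\]
So the event $A=\{|\xi'|\le1,|\xi''|\le1\}$ has $\pr(A^c)=\Oc(N^{-3})$. For fixed $l\ge0$ it follows that $\ex[|\xi'|^l1_{A^c}]=\Oc(N^{-3})$, and then by H\"older's inequality
\begin{equation}\label{trunc}
\ex\big[|\xi''|^s|\xi'|^l1_{A^c}\big]=\Oc(N^{-3}),\qquad 0\le s\le3 .
\end{equation}

Define $\mathbf U_j=\xi1_A-\ex[\xi1_A]$. Then (a) follows from \eqref{mean}, \eqref{trunc} and a union bound over $j$. Next, expand a cumulant of $\xi'1_A+\xi''1_A$ by multilinearity. A term with at least four factors from $\xi''1_A$ is $\Oc(\ex|\xi''|^4)$, since all factors are bounded by one. In the other terms, \eqref{trunc} allows us to drop the indicators at a cost of $\Oc(N^{-3})$. This proves (b). It also shows that the second and third cumulants of $\mathbf U_j$ and $\xi$ differ by $\Oc(N^{-3})$.

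\emph{Step 3: Proof of (c).}
By (W1), the two parts of the support on which $s_k=1$ and $s_k=-1$ have positive distance. The corresponding sums are independent, so $\var(\xi_k)=\var(\xi_0)$ for every $j$.

Now let $j$ be regular and $w_0(x_i)\ne0$. By Assumption \ref{assG}(1) and (3),
\[
\sum_{i'}\cov(\tilde\eps_i,\tilde\eps_{i'})=\Sigma(j/N)+\Oc(N^{-1}),\qquad
\sum_{i',i''}\cum(\tilde\eps_i,\tilde\eps_{i'},\tilde\eps_{i''})=\Lambda(j/N)+\Oc(N^{-1}).
\]
Here freezing the filter at $i/n$ costs $\Oc(m^3/n)$, and moving from $i/n$ to $j/N$ costs $\Oc(N^{-1})$. In the cumulants of $\xi$ we evaluate all weights at $x_i$, and we control the error by \eqref{decay} and $|x_i-x_{i'}|\le C|i-i'|/N$. Replacing Riemann sums by integrals then yields
\begin{align*}
\cov(\xi_k,\xi_l)&=\frac Nn\langle w_k,w_l\rangle\Sigma(j/N)+\Oc(N^{-2}),\\
\cum(\xi_0,\xi_k,\xi_k)&=\frac{N^2}{n^2}\Lambda(j/N)\int_0^1w_0w_k^2+\Oc(N^{-3}).
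\end{align*}
The last integral vanishes by (W1) and (W4). Statement (c) follows from (W2), if we use (b) for the $\Oc(1)$ irregular cells.

\emph{Step 4: Proof of (d).}
Put $W=(N/n)\sum_kz_kw_k$ and $S=\sum_iW(x_i)b^\top\tilde\eps_i$. Since $\pr(A^c)=\Oc(N^{-3})$, it suffices to show that
\begin{equation}\label{cf}
|\ex e^{\ii S}|^2\le\exp(-cN^{-4/5}).
\end{equation}
Divide $\Z$ into blocks $J$ of length $L=m^3$. In each block, replace all innovations except the first $m$ and the last $m$ by independent copies, and mark the resulting variables with a star. Then $S$ and $S^*$ are conditionally i.i.d.\ given the retained innovations. The variables
\[
\Delta_J=\sum_{i\in J}W(x_i)b^\top(\tilde\eps_i-\tilde\eps_i^*)
\]
are symmetric. They are independent, because $\Delta_J$ depends only on innovations and copies with index in $J$. Therefore
\[
|\ex e^{\ii S}|^2\le\ex e^{\ii(S-S^*)}=\prod_J\ex\cos\Delta_J .
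\]

Say that $J$ has \emph{level} $u$ if $0<|u|\le N^{-2/5}$ and $|W(x_i)-u|\le|u|/L$ for all $i\in J$. In such a block, $L-3m$ consecutive variables $\tilde\eps_i$ depend only on replaced innovations. By Step 3 and Assumption \ref{assG}(2), the sum of the $b^\top\tilde\eps_i$ over these indices has variance at least $cL$. It is independent of its starred version. Hence
\[
\|\Delta_J\|_{2,\Omega}\ge|u|(c\sqrt L-Cm)\ge c'|u|\sqrt L,\qquad \ex\Delta_J^4\le CL^4u^4,
\]
and consequently $|\ex\cos\Delta_J|\le\exp(-cLu^2)$.

By (W2), $\|W\|_\infty\ge c|z|/N$, while $\|W'\|_\infty+\|W''\|_\infty\le C|z|/N$. Suppose first that $\|W\|_\infty\le N^{-2/5}$. Since $|W|\ge\|W\|_\infty/2$ on an interval of length $c$, at least $cN/L$ blocks have a level of modulus at least $c|z|/N$. As $|z|^2/N\ge N^{-4/5}$, this gives \eqref{cf}.

Otherwise let $x^*$ be the smallest point with $|W(x^*)|=N^{-2/5}$. Landau's inequality $\|f'\|_\infty^2\le4\|f\|_\infty\|f''\|_\infty$, applied on the half-line $(-\infty,x^*]$, gives $|W'|\le CN^{11/20}$ there. On the $2L$ points $x_i$ preceding $x^*$, the function $W$ thus differs from $W(x^*)$ by at most $CLN^{-9/20}\le N^{-2/5}/L$. So some block has level $W(x^*)$, and \eqref{cf} holds again.

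Steps 1--3 apply to the second system without change.
\end{proof}

\subsection{An expansion for linear statistics}
For a deterministic $a\in(\R^p)^N$, put
\[
S(a)=\Big(\sum_ja_j^\top U_{k,j}\Big)_{k=0}^K,\qquad v(a)=\sum_ja_j^\top\var(U_{0,j})a_j .
\]
Let $\Gamma_2(a)=\var S(a)-v(a)I_{K+1}$, and let $\Gamma_3(a)$ be the third cumulant of $S(a)$. For bounded $a$, both are $\Oc(N^{-1})$ by Lemma \ref{cells}. With a standard normal vector $\mathbf N$ in $\R^{K+1}$, define
\begin{gather*}
\Cc_q=\Big\{z:z_0\le q\Big(\frac1K\sum_{k=1}^Kz_k^2\Big)^{1/2}\Big\},\qquad
H(v,x)=\pr(\sqrt v\,\mathbf N+x\in\Cc_q),\\
E(a,x)=\tfrac12\Gamma_2(a)\cdot\nabla_x^2H(v(a),x)+\tfrac16\Gamma_3(a)\cdot\nabla_x^3H(v(a),x).
\end{gather*}
Every derivative of $H$ is bounded uniformly in $q$ and $x$, for $v$ in a compact subset of $(0,\infty)$.

\begin{lemma}\label{edge}
Fix $M>0$. Uniformly in $q\in\R$, $x\in\R^{K+1}$ and all $a$ with $\max_j|a_j|\le M$ and $v(a)\ge1/M$,
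\begin{gather*}
\pr(S(a)+x\in\Cc_q)=H(v(a),x)+E(a,x)+\Oc(N^{-2}),\\
\pr\big(\operatorname{dist}(S(a)+x,\partial\Cc_q)\le MN^{-2}\big)=\Oc(N^{-2}).
\end{gather*}
Moreover, $E(a,0)=\Oc(N^{-2})$.
\end{lemma}

\begin{proof}
Write $v=v(a)$, and let $\varphi=\prod_j\varphi_j$ be the characteristic function of $S(a)$. For $|z|\le N^{1/8}$ we have $|\varphi_j(z)-1|\le1/2$. In this range a derivative of $\log\varphi_j$ of order $r\ge6$ is bounded by $C\ex|\mathbf U_j|^r=\Oc(N^{-3})$. The derivatives of orders four and five at zero are $\Oc(N^{-3})$ as well. Taylor's formula gives
\[
\log\varphi(z)=-\tfrac12v|z|^2+\pi(z)+\rho(z),\qquad
\pi(z)=-\tfrac12\Gamma_2[z,z]-\tfrac\ii6\Gamma_3[z,z,z].
\]
For each fixed multi-index $\beta$ we have $|\partial^\beta\rho|\le CN^{-2}(1+|z|)^6$ and $|\partial^\beta\pi|\le CN^{-1}(1+|z|)^3$. Let $\Psi$ be the signed measure with Fourier transform $\hat\Psi(z)=e^{-v|z|^2/2}(1+\pi(z))$. It follows that
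\begin{equation}\label{low}
|\partial^\beta(\varphi-\hat\Psi)(z)|\le CN^{-2}(1+|z|)^Ce^{-v|z|^2/2},\qquad |z|\le N^{1/8}.
\end{equation}

Since $v\le CN^{-1}\sum_j|a_j|^2$, at least $cN$ regular indices satisfy $|a_j|\ge c$. By Lemma \ref{cells}(d) and the product rule,
\begin{equation}\label{high}
|\partial^\beta\varphi(z)|\le CN^{|\beta|}\exp(-cN^{1/10}),\qquad N^{1/8}\le|z|\le N^{9/4}.
\end{equation}

Let $\Xi$ be an independent random vector whose characteristic function $\phi$ is smooth and supported in the unit ball. All moments of $\Xi$ are finite. By \eqref{low} and \eqref{high}, the function $\varphi(z)\phi(N^{-9/4}z)-\hat\Psi(z)$ and its derivatives have $L^1$-norm $\Oc(N^{-2})$. Fourier inversion gives the inequality $\|f\|_{L^1}\le C\max_{|\beta|\le K+2}\|\partial^\beta\hat f\|_{L^1}$ on $\R^{K+1}$. Hence the law of $S(a)+N^{-9/4}\Xi$ is within $\Oc(N^{-2})$ of $\Psi$ in total variation. Also $\pr(N^{-9/4}|\Xi|>N^{-2})=\Oc(N^{-2})$.

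Either $\Cc_q$ or its complement is convex, and $|\Psi|\le C\,\Nc(0,2vI_{K+1})$. In fixed dimension, the standard Gaussian measure of the $\epsilon$-neighbourhood of the boundary of any convex set is at most $C\epsilon$ \citep[Corollary 3.2]{BRR}. Since $\Psi(\Cc_q-x)=H(v,x)+E(a,x)$, the first two assertions follow.

Finally, $H(v,x)$ is even in each of $x_1,\dots,x_K$. Therefore $E(a,0)$ involves only the entries $(k,k)$ of $\Gamma_2$ and $(0,k,k)$ of $\Gamma_3$, where $0\le k\le K$. These are $\Oc(N^{-2})$ by Lemma \ref{cells}(c).
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Consider an array $T=(T_{j_1\dots j_r})$ of $r$-linear forms on $\R^p$. Call it \emph{summable} if, whenever one index is fixed, the sum of $|T_{j_1\dots j_r}|$ over the others is $\Oc(1)$. Write $e_k=(e_{k,j})_{j\le N}$. A \emph{form of degree $r$} is a random variable
\[
T[e_{k_1},\dots,e_{k_r}]=\sum_{j_1,\dots,j_r}T_{j_1\dots j_r}[e_{k_1,j_1},\dots,e_{k_r,j_r}]
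\]
with a deterministic summable $T$. We write repeated arguments as powers. By the inequality of arithmetic and geometric means,
\begin{equation}\label{amgm}
\sum_{j_1,\dots,j_r}|T_{j_1\dots j_r}||\mathbf e_{j_1}|\cdots|\mathbf e_{j_r}|\le C\sum_j|\mathbf e_j|^r .
\end{equation}

\begin{lemma}\label{forms}
Let $Q_1,\dots,Q_s$, $s\ge1$, be forms whose degrees add up to a fixed number $r$. Then $\cum(Q_1,\dots,Q_s)$ is $\Oc(1)$ for $r=2$, $\Oc(N^{-1})$ for $r\in\{3,4\}$, and $\Oc(N^{-2})$ for $r\ge5$.

If $r=4$, the cumulant changes by $\Oc(N^{-2})$ when $e_0,e_1,e_2$ are replaced by independent centred Gaussian vectors with covariance matrix $\Omega_0=\var(e_0)$.
\end{lemma}

\begin{proof}
By the formula of \cite{LS}, a joint cumulant of products is the sum, over all partitions of the factors that connect the products, of the product of the cumulants of the classes. The $\mathbf e_j$ are independent and centred. So only those partitions contribute in which every class has at least two elements and a single index $j$.

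Fix such a partition. Order the forms so that each one after the first shares a class with an earlier one. Summing over the new indices of the last form, then of the preceding one, and so on, we see that the absolute values of the coefficients add up to $\Oc(N)$. They add up to $\Oc(1)$ if the index of one class is fixed. By Lemma \ref{cells}(b), a class of size $l$ contributes a factor $\Oc(N^{-\min(l-1,3)})$. The numbers $\min(l-1,3)$ add up to at least $\min(\lceil r/2\rceil,3)$, which proves the first assertion.

For $r=4$, the partition with one class contributes $\Oc(N^{-2})$, and the others are pairings. By Lemma \ref{cells}(c),
\[
\sum_j|\cov(e_{k,j},e_{l,j})-\delta_{kl}\var(e_{0,j})|=\Oc(N^{-1}).
\]
The other covariance in a pairing is $\Oc(N^{-1})$. So each replacement costs $\Oc(N^{-2})$.
\end{proof}

\emph{Step 1: The discretized functional.}
We have $\Rc y=\sum_jy_j\rho_j$, where $\rho_j$ is bounded, is supported within distance $3/N$ of $j/N$, and has integral $1/N$. As $\Rc$ reproduces quadratic polynomials, $\|\Rc\bar\mu-\mu\|_\infty=\Oc(N^{-3})$. Thus $\theta_N(\bar\mu)=\theta(\mu)+\Oc(N^{-3})$. For bounded $\max_j|y_j|$ and $1\le r\le6$, the chain rule gives
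\begin{equation}\label{major}
N|\partial_{j_1}\cdots\partial_{j_r}\theta_N(y)|\le CN\int_0^1\prod_{s=1}^r\big(|\rho_{j_s}(t)|+N^{-1}\big)\diff t .
\end{equation}
The right-hand side is a summable array that does not depend on $y$.

Put $T_r=ND^r\theta_N(\bar\mu)$ and $\bar a=N\nabla\theta_N(\bar\mu)$. Then $\bar a_j=N\int\rho_j\dot\theta_\mu+\Oc(N^{-3})$. The operators $f\mapsto\sum_j1_{I_j}N\int\rho_jf$ are uniformly bounded on $L^2$ and converge to the identity on continuous functions. Hence they converge uniformly on compact subsets of $L^2$. The set of gradients $\dot\theta_\mu$ is compact by the Arzel\`a--Ascoli theorem and the continuity of $\mu\mapsto\dot\theta_\mu$. With Lemma \ref{cells}(c) we obtain, uniformly over $\Mc_\kappa$,
\begin{equation}\label{vbar}
\bar v:=v(\bar a)=\frac{N^2}n\|w_0\|_2^2\int_0^1\dot\theta_\mu^\top\Sigma\,\dot\theta_\mu\diff t+o(1)\ge c .
\end{equation}

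\emph{Step 2: Conditional linearity.}
In \eqref{est} and \eqref{norm}, replace the local averages by their approximations from Lemma \ref{cells}(a), which are bounded. By \eqref{major}, outside an event of probability $\Oc(N^{-2})$,
\begin{equation}\label{repr}
N\big(\hat\theta_n-\theta(\mu),Z_1,\dots,Z_K\big)=S(a)+R+\Oc(N^{-2}).
\end{equation}
Here $a=N\nabla\theta_N(\bar\mu+e_0)$ is bounded, and
\begin{align*}
R_0&=N\big\{\tfrac12\theta_N(\bar\mu+e_0+e_1)+\tfrac12\theta_N(\bar\mu+e_0-e_1)-D\theta_N(\bar\mu+e_0)[e_0]-\theta_N(\bar\mu)\big\},\\
R_1&=\dots=R_K=ND^2\theta_N(\bar\mu+e_0)[e_1,e_2].
\end{align*}
The pair $(a,R)$ is independent of $\mathbf U_1,\dots,\mathbf U_N$.

\emph{Step 3: Moments of the remainder.}
Let $\tilde R$ be the Taylor polynomial of degree five of $R$ in $(e_0,e_1,e_2)$. By \eqref{major} and \eqref{amgm},
\begin{equation}\label{rem}
\ex|R-\tilde R|\le C\sum_j\ex|\mathbf e_j|^6=\Oc(N^{-2}).
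\end{equation}
Explicitly,
\begin{align*}
\tilde R_0&=\tfrac12\big(T_2[e_1^2]-T_2[e_0^2]\big)+\big(\tfrac12T_3[e_0,e_1^2]-\tfrac13T_3[e_0^3]\big)\\
&\quad+\tfrac1{24}\big(T_4[e_1^4]+6T_4[e_0^2,e_1^2]-3T_4[e_0^4]\big)+\text{forms of degree }5,\\
\tilde R_1&=T_2[e_1,e_2]+\text{forms of degrees }3,4,5 .
\end{align*}
The parts of $\tilde R_0$ of degrees two and three have mean $\Oc(N^{-2})$ by Lemma \ref{cells}(c). For the Gaussian vectors of Lemma \ref{forms}, the part of degree four has mean
\[
\tfrac1{24}(3+6-9)\,T_4\cdot(\Omega_0\otimes\Omega_0)=0 .
\]
For the same vectors, the quadratic parts of $\tilde R_0$ and $\tilde R_1$ both have variance $\operatorname{tr}\{(T_2\Omega_0)^2\}$. All other contributions to the two variances have total degree at least five, as do all cumulants of $\tilde R$ of orders three and four. Finally, $\ex T_2[e_1,e_2]=\Oc(N^{-1})$ by Lemma \ref{cells}(c). Lemma \ref{forms} therefore yields
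\begin{equation}\label{mom}
\begin{gathered}
\ex\tilde R_0=\Oc(N^{-2}),\qquad\ex\tilde R_1=\Oc(N^{-1}),\qquad\ex\tilde R_0^2-\ex\tilde R_1^2=\Oc(N^{-2}),\\
\ex[\tilde R_k\tilde R_l\tilde R_{l'}]=\Oc(N^{-2}),\qquad\ex|\tilde R|^4=\Oc(N^{-2}).
\end{gathered}
\end{equation}
In particular, $\|\tilde R\|_{2,\Omega}=\Oc(N^{-1/2})$.

\emph{Step 4: The conditional variance.}
Put $\delta=v(a)-\bar v$, which is bounded. By \eqref{major} and $\var(U_{0,j})=\Oc(1/N)$, the first three derivatives of $Nv(a)$ with respect to $e_0$ have summable majorants. Thus
\[
N\delta=Q_1+Q_2+\Oc\Big(\sum_j|\mathbf e_j|^3\Big),
\]
where $Q_1$ and $Q_2$ are forms of degrees one and two. The last term has $L^2$-norm $\Oc(N^{-1/2})$ by Lemma \ref{cells}(b). Lemma \ref{forms} and \eqref{mom} give
\begin{equation}\label{delta}
\ex\delta^2=\Oc(N^{-2}),\qquad\ex[\delta\tilde R_0]=\Oc(N^{-2}).
\end{equation}
Next, $\Gamma_2(a)$ and $\Gamma_3(a)$ are sums over $j$ of polynomials in $a_j$, whose coefficients have total absolute value $\Oc(N^{-1})$. By \eqref{major}, $\|a_j-\bar a_j\|_{2,\Omega}=\Oc(N^{-1/2})$. Consequently
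\begin{equation}\label{ups}
\Upsilon:=\sum_{r=2}^3|\Gamma_r(a)-\Gamma_r(\bar a)|+\frac{|\delta|}N
\qquad\text{satisfies}\qquad\|\Upsilon\|_{2,\Omega}=\Oc(N^{-3/2}).
\end{equation}

\emph{Step 5: Conclusion.}
We have $H(v,0)=F_K(q)$ for every $v$. The heat equation $2\partial_vH=\operatorname{tr}\nabla_x^2H$ shows that $\nabla_x^2H(v,0)$ has trace zero. Moreover, $H$ is invariant under orthogonal transformations of $(x_1,\dots,x_K)$. Hence $\nabla_xH(v,0)$ is a multiple of $(1,0,\dots,0)$, and $\nabla_x^2H(v,0)$ is a multiple of $\operatorname{diag}(1,-1/K,\dots,-1/K)$.

Let $\Pi$ be the conditional probability of $\{S(a)+R\in\Cc_q\}$ given $\mathbf e_1,\dots,\mathbf e_N$. On the event $\{v(a)\ge\bar v/2\}$ we apply Lemma \ref{edge}. We replace $R$ by $\tilde R$, using that $H$ and $E$ are Lipschitz in $x$. We then expand $H$ to third order and $E$ to first order at $x=0$, and expand the coefficients at $\bar v$ and $\bar a$. This gives
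\begin{equation}\label{final}
\begin{split}
\Pi&=F_K(q)+(c_1+c_2\delta)\tilde R_0+c_3(\tilde R_0^2-\tilde R_1^2)+\tfrac16\nabla_x^3H(\bar v,0)[\tilde R^3]+\nabla_xE(\bar a,0)^\top\tilde R\\
&\quad+\Oc\big(N^{-2}+|R-\tilde R|+\delta^2+|\tilde R|^4+\Upsilon|\tilde R|\big).
\end{split}
\end{equation}
Here $c_1,c_2,c_3$ are deterministic and bounded uniformly in $q$, and $\nabla_xE(\bar a,0)=\Oc(N^{-1})$. We used that the mixed remainders $\delta^2|\tilde R|$, $|\delta||\tilde R|^2$, $|\delta||\tilde R|^3$ and $N^{-1}|\tilde R|^2$ are at most $C(N^{-2}+\delta^2+|\tilde R|^4)$. On the complementary event, $\delta^2\ge c$, and \eqref{final} holds trivially.

Taking expectations and using \eqref{rem}--\eqref{ups}, we obtain $\ex\Pi=F_K(q)+\Oc(N^{-2})$. The error term in \eqref{repr} changes the probability by $\Oc(N^{-2})$, by the second assertion of Lemma \ref{edge} and because $\pr(v(a)<\bar v/2)=\Oc(N^{-2})$. This proves the first assertion of the theorem. Since $R$ and $\delta$ tend to zero in probability, \eqref{clt} follows from \eqref{low}, \eqref{vbar} and \eqref{repr}. \qed

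\subsection{Proof of Corollary \ref{cor}}
The representation \eqref{repr} holds on all of $\Mc$. We have $\ex|S(a)|^2\le C$. Since $|R|\le C\sum_j|\mathbf e_j|^2$, we also have $\ex|R|^2\le C$. Chebyshev's inequality gives
\[
\pr\big(|\hat\theta_n-d_0^2|+\hat V_n\ge x\big)\le\frac Cn+\frac C{nx^2},\qquad x>0 .
\]
As $d_0$ is bounded on $\Mc$, this proves the assertion for $d_0>\Delta$. It also gives $\pi_n\le C/n$ for $d_0<\Delta/2$. If $\Delta/2\le d_0\le\Delta$, then \eqref{grad} shows that the model belongs to $\Mc_\kappa$ with $\kappa=\Delta^2/(2C_0)$. In this case $\pi_n\le\pr(\hat\theta_n-d_0^2>t_{K,1-\alpha}\hat V_n)$, with equality for $d_0=\Delta$, and Theorem \ref{main} applies. \qed

\subsection{Proof of Theorem \ref{lower}}
Choose a smooth function $f$ with $\langle\dot\theta_{\mu^*},f\rangle>0$ and put $\vartheta(u)=\theta(\mu^*+uf)$. Then $\vartheta'\ge c$ near zero. Let $\pr_u$ be the model with trend $\mu^*+uf$ and i.i.d.\ standard normal errors $\zeta_i$. For a small constant $h>0$, put
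\[
\pi=h^4n^{-2},\qquad s=\pi^{3/4}=h^3n^{-3/2}.
\]
Let $\pr_u'$ be the model with trend $\mu^*+(u+s)f$ and errors
\[
\zeta_i+f(i/n)\,\pi^{-1/4}(B_i-\pi),
\]
where the $B_i$ are independent Bernoulli variables with mean $\pi$. The fourth moment of $\pi^{-1/4}(B_i-\pi)$ is at most one. So both models belong to $\Mc_\kappa$ if $C_0$ and $n$ are large and $|u|$ is small.

If all $B_i$ vanish, the two models produce the same data. Their total variation distance is therefore at most $n\pi=h^4/n$. Let $\epsilon_n$ be the supremum in the theorem. Comparing the coverage probabilities under $\pr_u$ and $\pr_u'$ gives
\begin{equation}\label{gap}
\pr_u\big(\vartheta(u)<L_n\le\vartheta(u+s)\big)\le2\epsilon_n+h^4/n .
\end{equation}

In the rest of the proof, constants do not depend on $h$. The event $\{|L_n-\vartheta(0)|\le b/\sqrt n\}$ is covered by at most $Cn/h^3$ of the events in \eqref{gap}, with $u\in s\Z$ and $|u|\le C/\sqrt n$. Choose $M$ such that
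\[
A=\Big\{\Big|\sum_if(i/n)^\top\big(X_{i,n}-\mu^*(i/n)\big)\Big|\le M\sqrt n\Big\}
\]
has probability at least $3/4$ under $\pr_0=\pr^*$. On $A$, the likelihood ratio $\mathrm d\pr_0/\mathrm d\pr_u$ is bounded by a constant for all these $u$. Hence
\[
\frac14\le\pr_0\big(A\cap\{|L_n-\vartheta(0)|\le b/\sqrt n\}\big)\le\frac{Cn}{h^3}\Big(2\epsilon_n+\frac{h^4}n\Big).
\]
For $h=1/(8C)$ we obtain $\epsilon_n\ge c/n$. For the last assertion of the theorem, take $f\equiv1$. \qed

\subsection{Proof of Lemma \ref{lemw}}
Let $\chi\ne0$ be a smooth function with values in $[0,1]$ and compact support in $(0,1)$. Choose $\nu$ and distinct subsets $A_1,\dots,A_{\max(K,2)}$ of $\{1,\dots,\nu\}$, each with at least three elements, and put $A_0=\emptyset$. For $r\in\{0,\dots,2^\nu-1\}$ with binary digits $r_1,\dots,r_\nu$, let $\varsigma_k(r)=\prod_{i\in A_k}(-1)^{r_i}$. These sign patterns are orthogonal. For $k\ge1$, the pattern $\varsigma_k$ is also orthogonal to every quadratic polynomial in $r$, since such a polynomial has degree at most two in the digits.

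Given an interval $J$, divide it into $2^\nu$ equal parts. Let $\beta_{k,J}$ equal $\varsigma_k(r)$ times the affinely rescaled copy of $\chi$ on part $r$, and zero outside $J$. For disjoint intervals $J_1,\dots,J_4\subset(0,1)$, put
\[
w_k=\sum_{i=1}^4c_i\beta_{k,J_i}.
\]
For any coefficients, these functions satisfy (W1), (W2), and (W3) for $k\ge1$.

A non-zero quadratic polynomial cannot have a zero in each of $J_1,J_2,J_3$, so it cannot be orthogonal to all of $\beta_{0,J_1},\beta_{0,J_2},\beta_{0,J_3}$. Hence, given $J_4$ and $c_4$, condition (W3) for $w_0$ determines $c_1,c_2,c_3$ uniquely, as affine functions of $c_4$. Let $w^\circ$ be the function $w_0$ obtained for $c_4=0$. Now take $c_4=t|J_4|^{-1/3}$ and let the length $|J_4|$ tend to zero. Uniformly for bounded $t$, the fourth summand tends to zero in $L^2$, and so
\[
\|w_0\|_2\to\|w^\circ\|_2,\qquad\int w_0^3\to\int(w^\circ)^3+t^3\int\chi^3 .
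\]
By the intermediate value theorem, (W4) holds for some $t$ in a fixed bounded interval once $J_4$ is short enough.

If $J_1,J_2,J_3$ approach the three thirds of $[0,1]$ and $\chi\to1$ in $L^2$, then the coefficients of $w^\circ$ tend to $(1,1,1)$, and $\|w^\circ\|_2\to1$. This gives the first system. The second is constructed in the same way on four intervals in the part of $(0,1)$ that was left free. \qed

\end{document}
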